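# A short proof of the internal Douglas criterion for Sobolev homeomorphic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koski, Onninen and Xu proved that a parametrization of a Jordan curve extends to a $W^{1,p}$ homeomorphism of the disk, $1<p<\infty$, exactly when it satisfies the internal $p$-Douglas condition. We give a short proof from classical facts about conformal maps. The extension is defined by one averaging formula of Beurling–Ahlfors type. Differentiating this formula gives both the positivity of the Jacobian and the gradient bound. Necessity follows from Minkowski's inequality. The extension is a $C^1$ diffeomorphism of the open disk and does not depend on $p$.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $Y\subset\mathbb C$ a bounded Jordan domain, and $\varphi:\partial\mathbb D\to\partial Y$ a homeomorphism. The *internal distance* $d_Y\in[0,\infty]$ between two points of $\overline Y$ is the infimum of the lengths of curves joining them in $\overline Y$. It is lower semicontinuous by the Arzelà–Ascoli theorem, so we may define
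$$
\mathcal D_p(\varphi)=\int_{\partial\mathbb D}\int_{\partial\mathbb D}\frac{d_Y(\varphi(\xi),\varphi(\eta))^p}{|\xi-\eta|^p}\,|d\xi|\,|d\eta| .
$$

**Theorem A** (Koski–Onninen–Xu [9, Theorem 1.1]). *Let $1<p<\infty$. Then $\varphi$ extends to a homeomorphism $\overline{\mathbb D}\to\overline Y$ of class $W^{1,p}(\mathbb D,\mathbb C)$ if and only if $\mathcal D_p(\varphi)<\infty$.*

### Previous work

With the Euclidean distance in place of $d_Y$, the condition characterizes the existence of a $W^{1,p}$ extension that need not be injective (Gagliardo [2]). Before [9], homeomorphic extensions were obtained under additional hypotheses on $Y$ or $\varphi$; see [4, 7, 8]. Kovalev [11] settled the case $p=\infty$ with a linear bound on the Lipschitz constant. Koskela, Li, Zhou and Zhu [5] recently settled the case $p=1$, where the criterion is different. Zhu [14] treated Orlicz–Sobolev extensions when $Y=\mathbb D$.

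The only proof of Theorem A that I know of is the original one. For sufficiency, it selects two interlaced families of hyperbolic geodesics at each dyadic scale and estimates them by the Gehring–Hayman theorem. It analyses their crossings to cut $Y$ into cells, builds a matching decomposition of $\mathbb D$ case by case, and applies Kovalev's extension theorem in each cell. For necessity, it uses a maximal inequality derived from the spherical maximal theorem of Bourgain and Stein.

### What is new

We give a different proof, which yields the following form of Theorem A. Throughout, $C$ denotes an absolute constant whose value may change from line to line, and $|Dh|$ is the operator norm.

**Theorem B.**

**(a)** *Every $\varphi$ as above extends to a homeomorphism $h:\overline{\mathbb D}\to\overline Y$ which is a $C^1$ diffeomorphism of $\mathbb D$ onto $Y$ and satisfies*
$$
\|Dh\|_{L^p(\mathbb D)}\le C\,\mathcal D_p(\varphi)^{1/p}\qquad\text{for all }1\le p<\infty .
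$$

**(b)** *If $1<p<\infty$ and $h:\overline{\mathbb D}\to\overline Y$ is any continuous extension of $\varphi$ of class $W^{1,p}$, then*
$$
\mathcal D_p(\varphi)^{1/p}\le \frac{Cp}{p-1}\,\|Dh\|_{L^p(\mathbb D)} .
$$

A bounded $C^1$ map with derivative in $L^p$ belongs to $W^{1,p}$, so Theorem B implies Theorem A.

The new ingredient is formula (4) below. It replaces the selection of geodesics, both cell decompositions, the gluing, and the Lipschitz extension theorem. No maximal function is used. The one estimate of Gehring–Hayman type that we need is proved in full in Section 2.

Several ideas are borrowed. Combining a Riemann map with the Beurling–Ahlfors extension [1] goes back to Tukia [13] and was developed by Kovalev [10, 11]. A Riemann map composed with an extension of a circle map is also used for $p=1$ in [5]. Lemma 1 is a variant of the inequality of Gehring and Hayman [3], proved by the usual length–area method on dyadic annuli. The proof of (b) adapts the classical proof of the trace inequality, keeping track of lengths of curves.

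### Facts used

Besides elementary real analysis, we use three textbook facts. For the first two, see [12, Chapters 1 and 2]; for the third, see [6, Chapter 4].

* **Riemann–Carathéodory.** There is a conformal map of $\mathbb D$ onto $Y$, and it extends to a homeomorphism of the closures.
* **Koebe–Bieberbach.** If $F$ is holomorphic and injective on the disk $B(w,\rho)$, then $|F''(w)|\le 4|F'(w)|/\rho$, and the image contains $B(F(w),\rho|F'(w)|/4)$.
* **Coverings.** A proper local homeomorphism of an open half-plane into itself is a covering map, and hence a homeomorphism.

## 2. Setup and a length estimate

Let $\mathbb H$ be the upper half-plane and $\widehat{\mathbb H}=\mathbb H\cup\mathbb R\cup\{\infty\}$. The map $\sigma(z)=(z-i)/(z+i)$ sends $\widehat{\mathbb H}$ onto $\overline{\mathbb D}$. Choose a homeomorphism $F:\widehat{\mathbb H}\to\overline Y$, conformal in $\mathbb H$, with $F(\infty)=\varphi(1)$. Then
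$$
\psi=F^{-1}\circ\varphi\circ\sigma
$$
is a homeomorphism of $\mathbb R$. Reflecting the target if necessary, we may assume that $\psi$ is increasing. For $s,t\in\mathbb R$ put
$$
\delta(s,t)=d_Y\big(F(\psi(s)),F(\psi(t))\big)=d_Y\big(\varphi(\sigma(s)),\varphi(\sigma(t))\big).
$$

The Koebe–Bieberbach bound, followed by integration of $F''/F'$ along a segment, gives for $w,w_1,w_2\in\mathbb H$
$$
|F''(w)|\le \frac{4|F'(w)|}{\operatorname{Im}w},\qquad
\frac{|F'(w_1)|}{|F'(w_2)|}\le \exp\frac{4|w_1-w_2|}{\min(\operatorname{Im}w_1,\operatorname{Im}w_2)} . \tag{1}
$$

**Lemma 1.** *For distinct $\alpha,\beta\in\mathbb R$,*
$$
\int_0^{4|\alpha-\beta|}|F'(\alpha+i\tau)|\,d\tau\le C\,d_Y(F(\alpha),F(\beta)).
$$

*Proof.* By translation, assume $\alpha=0$. Let $\Gamma$ be a rectifiable curve in $\overline Y$ from $F(0)$ to $F(\beta)$; if there is none, there is nothing to prove. Put $\gamma=F^{-1}\circ\Gamma$. For $\rho=2^{-n}|\beta|$, $n\ge1$, let $\gamma_\rho$ be the part of $\gamma$ between its first visit to $\{|w|=\rho\}$ and its first visit to $\{|w|=2\rho\}$. Let $\lambda_\rho>0$ be the length of $F\circ\gamma_\rho$. It suffices to show that
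$$
\rho\,|F'(i\rho)|\le C\lambda_\rho . \tag{2}
$$
Indeed, (1) and (2) give $\int_{4\rho}^{8\rho}|F'(i\tau)|\,d\tau\le C\lambda_\rho$, and $\sum_\rho\lambda_\rho$ is at most the length of $\Gamma$.

To prove (2), let $w_0$ be the initial point of $\gamma_\rho$. After a dilation of $\mathbb H$ and a similarity of the target, we may assume that $\rho=1$, $F'(i)=1$ and $F(w_0)=0$. Write $\lambda=\lambda_\rho$, so that $|F|\le\lambda$ on $\gamma_\rho$.

For $3/2<t<2$, the disk $B(it,1/2)$ omits $w_0$, so its image omits $0$. By Koebe's theorem and (1),
$$
|F(it)|\ge |F'(it)|/8\ge e^{-4}/8=:\kappa .
$$
If $\lambda\ge\kappa$, then (2) holds. Otherwise, let $\Omega=\{w\in\mathbb H:|w|<2,\ \lambda<|F(w)|<\kappa\}$. The closed semicircle $|w|=t$ contains $it$ and meets $\gamma_\rho$. Hence $|F|$ takes every value in $[\lambda,\kappa]$ on it, and
$$
\log\frac\kappa\lambda\le\int_{\Omega\cap\{|w|=t\}}\Big|\frac{F'}{F}\Big|\,|dw| .
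$$
Integrate over $3/2<t<2$, and apply the Cauchy–Schwarz inequality and the substitution $\zeta=F(w)$:
$$
\frac12\log\frac\kappa\lambda\le\int_\Omega\Big|\frac{F'}F\Big|\,dA
\le|\Omega|^{1/2}\Big(\int_{F(\Omega)}\frac{dA(\zeta)}{|\zeta|^2}\Big)^{1/2}
\le 2\pi\Big(\log\frac\kappa\lambda\Big)^{1/2}.
$$
Thus $\lambda\ge\kappa e^{-16\pi^2}$, which proves (2). ∎

## 3. The extension

We extend $\psi$ to a map $H=U+iV$ of $\mathbb H$. For $z=x+iy\in\mathbb H$ put
$$
r=\psi(x+y)-\psi(x-y),\qquad R=\psi(x+2y)-\psi(x-2y),
$$
and let $Q(z)=[x-2y,x-y]\times[x+y,x+2y]$. Then $0<r\le\psi(t)-\psi(s)\le R$ for $(s,t)\in Q(z)$. Define
$$
U(z)=\frac1{2y}\int_{x-y}^{x+y}\psi(t)\,dt, \tag{3}
$$
and define $V(z)>0$ by the equation
$$
\iint_{Q(z)}\left(\int_{V(z)}^{\psi(t)-\psi(s)}|F'(U(z)+i\tau)|\,d\tau\right)ds\,dt=0 . \tag{4}
$$
The inner integral is signed. As a function of $V$, the left side is continuous and strictly decreasing. It is positive at $r$ and negative at $R$. So $V(z)$ exists and is unique, and
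$$
\psi(x-y)\le U\le\psi(x+y),\qquad r\le V\le R. \tag{5}
$$

In words, $F(H(z))$ is the mean position of the points $F\big(U+i(\psi(t)-\psi(s))\big)$, *measured by Euclidean arc length along the curve $\tau\mapsto F(U+i\tau)$*. The Beurling–Ahlfors extension has the same real part, but its imaginary part is an ordinary mean of differences $\psi(t)-\psi(s)$. Averaging by arc length is what adapts the extension to $Y$.

**Proposition 2.** *The map $H$ is a $C^1$ diffeomorphism of $\mathbb H$. It extends to a homeomorphism of $\widehat{\mathbb H}$ that equals $\psi$ on $\mathbb R$. The map $g=F\circ H$ satisfies*
$$
|Dg(z)|\le \frac Cy\,\max\{\delta(a,b),\delta(b,c)\} \tag{6}
$$
*whenever $a\le x-2y$, $|b-x|\le y$ and $c\ge x+2y$.*

*Proof.* **Step 1: differentiation.** From (3),
$$
U_x=\frac r{2y},\qquad U_y=\frac{\psi(x+y)+\psi(x-y)-2U}{2y}.
$$
By (5), therefore,
$$
|U_y|\le U_x=\frac r{2y}. \tag{7}
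$$

For $u\in\mathbb R$, $v>0$ and $s<t$, put
$$
K(u,v,s,t)=\int_v^{\psi(t)-\psi(s)}|F'(u+i\tau)|\,d\tau,\qquad
\Phi(z,u,v)=\iint_{Q(z)}K\,ds\,dt .
$$
The functions $K,K_u,K_v$ are continuous, and $z$ enters $\Phi$ only through the limits of integration. Hence $\Phi$ is $C^1$, and $\Phi_v=-y^2|F'(u+iv)|\ne0$. Equation (4) reads $\Phi(z,U,V)=0$. By the implicit function theorem, $V$ is $C^1$ and
$$
y^2|F'(H)|\,\nabla V=(\Phi_x,\Phi_y)+\Phi_u\nabla U . \tag{8}
$$
Here and below, the partial derivatives of $\Phi$ are evaluated at $(z,U(z),V(z))$.

Fix $z$, write $k(s,t)=K(U,V,s,t)$, and put
$$
L=\int_r^{2R}|F'(U+i\tau)|\,d\tau .
$$
For $(s,t)\in Q(z)$, both limits in the integral defining $k$ lie in $[r,R]$. Thus $|k|\le L$, and the first inequality in (1) gives $|K_u|\le4L/r$. Since $Q(z)$ has area $y^2$,
$$
|\Phi_u|\le 4y^2L/r. \tag{9}
$$

The integrals of $k$ over the four sides of $Q(z)$ are
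$$
A_j=\int_{x+y}^{x+2y}k(x-jy,t)\,dt,\qquad B_j=\int_{x-2y}^{x-y}k(s,x+jy)\,ds\qquad(j=1,2).
$$
Each has absolute value at most $yL$. Differentiating the limits of integration gives
$$
\Phi_x=A_1-A_2-B_1+B_2,\qquad \Phi_y=-A_1+2A_2-B_1+2B_2 .
$$
The function $k$ is strictly decreasing in $s$ and strictly increasing in $t$. By (4), it has mean zero on $Q(z)$. Therefore $A_1<0<A_2$ and $B_1<0<B_2$. All four terms of $\Phi_y$ are thus positive, and
$$
|\Phi_x|<\Phi_y\le 6yL. \tag{10}
$$

**Step 2: $H$ is a homeomorphism.** By (8), (7) and (10),
$$
y^2|F'(H)|\,(U_xV_y-U_yV_x)=U_x\Phi_y-U_y\Phi_x>0 .
$$
So $H:\mathbb H\to\mathbb H$ is a local diffeomorphism. By (5), $H(z)\to\psi(x_0)$ as $z\to x_0\in\mathbb R$. Also by (5),
$$
|U|+V\ge\max\{|\psi(x-y)|,|\psi(x+y)|\}\to\infty\qquad\text{as }z\to\infty .
$$
Hence $H$ extends to a continuous self-map of the compact space $\widehat{\mathbb H}$ that maps the boundary bijectively onto itself. In particular, $H:\mathbb H\to\mathbb H$ is proper, and so it is a diffeomorphism. The extension is then a continuous bijection of $\widehat{\mathbb H}$, hence a homeomorphism.

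**Step 3: the gradient bound.** By (7) we have $|\nabla U|\le r/y$, so (8)–(10) give
$$
|F'(H)|\,|\nabla V|\le 16L/y .
$$
Since $r\le V\le R$, (1) gives
$$
|F'(H)|\,|\nabla U|\le\frac{V|F'(U+iV)|}{y}\le\frac{e^4}y\int_V^{2V}|F'(U+i\tau)|\,d\tau\le \frac{e^4L}y .
$$
Thus $|Dg(z)|\le CL/y$.

Let $a,b,c$ be as in the statement, and put $\alpha=\psi(b)$. By (5), $|U-\alpha|\le r$. So (1) gives $|F'(U+i\tau)|\le e^4|F'(\alpha+i\tau)|$ for all $\tau\ge r$. Since $\psi(c)-\psi(a)\ge R$, some $\beta\in\{\psi(a),\psi(c)\}$ satisfies $|\alpha-\beta|\ge R/2$. By Lemma 1,
$$
L\le e^4\int_0^{4|\alpha-\beta|}|F'(\alpha+i\tau)|\,d\tau\le C\max\{\delta(a,b),\delta(b,c)\}.
$$
This proves (6). ∎

## 4. Proof of Theorem B(a)

Let $h=g\circ\sigma^{-1}$. By Proposition 2, $h$ is a homeomorphic extension of $\varphi$ and a $C^1$ diffeomorphism in $\mathbb D$. It remains to integrate (6).

Put $m(z)=|\sigma'(z)|=2|z+i|^{-2}$. Then $|\sigma(s)-\sigma(t)|=|s-t|\sqrt{m(s)m(t)}$. Writing $W(s,t)=\delta(s,t)^p\,(m(s)m(t))^{1-p/2}$ and changing variables, we have
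$$
\int_{\mathbb D}|Dh|^p\,dA=\int_{\mathbb H}|Dg|^p\,m^{2-p}\,dA,\qquad
\mathcal D_p(\varphi)=\iint_{\mathbb R^2}\frac{W(s,t)}{|s-t|^p}\,ds\,dt .
$$

For $z=x+iy\in\mathbb H$, let
$$
E(z)=\{t\in\mathbb R:\ |t-x|\le3y,\ |t|\ge y/4\}.
$$
The second condition makes the weights comparable. Indeed, for $t\in E(z)$ we have $|z-t|\le4y\le16\min\{|z+i|,|t+i|\}$, and hence $17^{-2}\le m(z)/m(t)\le17^2$.

The set $E(z)$ meets each of the intervals
$$
[x-3y,x-2y],\qquad[x-y,x+y],\qquad[x+2y,x+3y]
$$
in a set of measure at least $y/2$. Raise (6) to the power $p$, bound the maximum by the sum, and average over $a,b,c$ in these three sets. Using the comparability of the weights and $|2-p|\le p$, we obtain
$$
|Dg(z)|^p\,m(z)^{2-p}\le \frac{C^p}{y^{p+2}}\iint_{E(z)\times E(z)}W(s,t)\,ds\,dt .
$$
If $s,t\in E(z)$, then $y\ge|s-t|/6$ and $|x-s|\le3y$. So Tonelli's theorem gives
$$
\int_{\mathbb D}|Dh|^p\,dA
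\le C^p\iint_{\mathbb R^2}W(s,t)\int_{|s-t|/6}^\infty\frac{6y\,dy}{y^{p+2}}\,ds\,dt
=\frac{6^{p+1}C^p}{p}\,\mathcal D_p(\varphi).
$$
Taking $p$-th roots proves (a). ∎

## 5. Proof of Theorem B(b)

For $0\le\theta<2\pi$ and $0<t<\pi$, join $e^{i\theta}$ to $e^{i(\theta+t)}$ by the curve
$$
\gamma_{\theta,t}(s)=\Big(1-\frac{t\,s(1-s)}2\Big)e^{i(\theta+st)},\qquad0\le s\le1 .
$$
It satisfies $1/2\le|\gamma_{\theta,t}|\le1$ and $|\gamma_{\theta,t}'|\le2t$.

For fixed $s\in(0,1)$, the map $(\theta,t)\mapsto\gamma_{\theta,t}(s)\in\mathbb D$ is injective: the modulus determines $t$, and then the argument determines $\theta$. Its Jacobian has absolute value $|\gamma_{\theta,t}(s)|\,s(1-s)/2\ge s(1-s)/4$.

Write $\ell$ for length. For any smooth $f:\overline{\mathbb D}\to\mathbb C$, Minkowski's integral inequality and this change of variables give
$$
\begin{aligned}
\Big\|\frac{\ell(f\circ\gamma_{\theta,t})}{t}\Big\|_{L^p(d\theta\,dt)}
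&\le2\int_0^1\big\|Df(\gamma_{\theta,t}(s))\big\|_{L^p(d\theta\,dt)}\,ds\\
&\le2\|Df\|_{L^p(\mathbb D)}\int_0^1\Big(\frac4{s(1-s)}\Big)^{1/p}ds
\le\frac{Cp}{p-1}\|Df\|_{L^p(\mathbb D)} .
\end{aligned}\tag{11}
$$

By dilating and mollifying $h$, choose smooth maps $f_j:\overline{\mathbb D}\to\mathbb C$ that converge to $h$ uniformly and in $W^{1,p}$. They need not take values in $\overline Y$. The curve $h\circ\gamma_{\theta,t}$ does lie in $\overline Y$, and length is lower semicontinuous under uniform convergence. Hence
$$
d_Y\big(\varphi(e^{i\theta}),\varphi(e^{i(\theta+t)})\big)\le\ell(h\circ\gamma_{\theta,t})\le\liminf_{j\to\infty}\ell(f_j\circ\gamma_{\theta,t}).
$$
By symmetry, the pairs $(e^{i\theta},e^{i(\theta+t)})$ account for half of the integral $\mathcal D_p(\varphi)$. Also, $|e^{i\theta}-e^{i(\theta+t)}|\ge2t/\pi$. Fatou's lemma and (11) now give
$$
\mathcal D_p(\varphi)^{1/p}\le\pi\liminf_{j\to\infty}\Big\|\frac{\ell(f_j\circ\gamma_{\theta,t})}{t}\Big\|_{L^p(d\theta\,dt)}\le\frac{Cp}{p-1}\|Dh\|_{L^p(\mathbb D)} .
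$$
This proves (b), and completes the proof of Theorems A and B. ∎

**Remark.** Suppose that $\varphi$ is $\Lambda$-Lipschitz. Travelling along $\partial Y$ shows that $d_Y(\varphi(\xi),\varphi(\eta))\le\frac\pi2\Lambda|\xi-\eta|$. In Theorem B(a), neither $h$ nor $C$ depends on $p$, so letting $p\to\infty$ shows that $h$ is $C\Lambda$-Lipschitz. Thus the disk case of Kovalev's Lipschitz extension theorem [11], which is an input to the proof in [9], follows from the proof given here.
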